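\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Delzant's $T$-invariant and subword complexity]
{Delzant's $T$-invariant of random groups: subword complexity and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Delzant $T$-invariant of a random $k$-generator one-relator group with relator of length $n$ is asymptotic to $n/\log_{2k-1}n$. With $m$ relators, where $m$ is any subexponential function of $n$, it is asymptotic to $mn/\log_{2k-1}(mn)$. The same formula, multiplied by the index, holds for all subgroups of finite index. The lower bound comes from a deterministic inequality between the $T$-invariant of a small cancellation group and the number of distinct subwords of its relators.
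\end{abstract}

\maketitle

\section{Introduction}

The \emph{$T$-invariant} of a finitely presentable group $G$, due to Delzant~\cite{De}, and its \emph{non-reduced} version are
\[
T(G):=\min\sum_{r\in R}\max\{|r|-2,0\},\qquad T_1(G):=\min\sum_{r\in R}|r|,
\]
where both minima range over all finite presentations $\langle X\,|\,R\rangle$ of $G$. The invariant $T$ is additive under free products~\cite{De} and is a basic tool in the study of accessibility~\cite{DP}. Lower bounds for it are hard to obtain, since they must account for every generating set of $G$.

Fix $k\ge2$ and put $q=2k-1$. For a tuple $R=(r_1,\dots,r_m)$ of cyclically reduced words of length $n$, let
\[
G_R:=\langle a_1,\dots,a_k\,|\,r_1,\dots,r_m\rangle .
\]
We call $R$ \emph{random} if the $r_i$ are independent and uniformly distributed. For $m=1$, Kapovich and Schupp~\cite{KS} proved that for every $\epsilon>0$ there is $M(k,\epsilon)>0$ such that
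\[
T(G_R)\log_2T(G_R)\ge M(k,\epsilon)\,n
\]
with probability at least $1-\epsilon$, once $n$ is large. They combined Kolmogorov complexity with the isomorphism rigidity theorem of~\cite{KSS}, and later treated quotients of the modular group in a similar way~\cite{KS09}. They also pointed out that their Stability Conjecture would extend the estimate to any fixed $m$. That conjecture has now been proved by Kapovich~\cite{Ka}. This approach gives a lower bound of order $n/\log n$ with an unspecified constant. Our main result determines the asymptotic value.

\begin{theor}\label{A}
Fix $k\ge2$, $m\ge1$ and $0<\epsilon<1$. There is $c>0$ such that, for all sufficiently large $n$, a random $m$-tuple $R$ satisfies
\[
(1-\epsilon)\frac{mn}{\log_{2k-1}n}\le T(G_R)\le T_1(G_R)\le(1+\epsilon)\frac{mn}{\log_{2k-1}n}
\]
with probability at least $1-e^{-cn}$. With the same probability, these bounds hold for $T(H)/[G_R:H]$ and $T_1(H)/[G_R:H]$ simultaneously for all subgroups $H\le G_R$ of finite index.
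\end{theor}

The upper bound is the familiar decomposition of a word into short blocks (compare~\cite{BB}). The content of the theorem is that no presentation does asymptotically better.

The last assertion also gives the asymptotics of Yoshida's stable presentation length $\inf_H T(H)/[G_R:H]$; see~\cite{Yo}. Lazarovich~\cite{La} showed that, for a one-ended hyperbolic group $G$ with one-dimensional boundary, the ratios $T(H)/[G:H]$ are bounded below by a positive constant depending on $G$. A sharp result was known for a related invariant. Heuer and L\"oh~\cite{HL}, using~\cite{CW}, proved that a random relator in the commutator subgroup gives a group of simplicial volume asymptotic to $\frac23\,n/\log_qn$.

The number of relators may also grow with $n$.

\begin{theor}\label{B}
There is an absolute constant $K$ with the following property. Fix $k\ge2$, let $m=m(n)\ge1$ be arbitrary, and put $L=\log_q(mn)$. With probability tending to $1$ as $n\to\infty$, every subgroup $H$ of finite index in the random group $G_R$ satisfies
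\[
\left|\frac{T(H)}{[G_R:H]}-\frac{mn}{L}\right|\le K\left(m+\frac{mn\log_qL}{L^2}\right).
\]
In particular, if $\log m=o(n)$ then $T(G_R)=(1+o(1))\,mn/\log_q(mn)$ with probability tending to $1$.
\end{theor}

Both lower bounds follow from a statement that involves no probability. A \emph{shift} of $R$ is one of the $2mn$ cyclic permutations of the words $r_i^{\pm1}$, listed with repetitions. Let $P(R)$ be the greatest length of a \emph{piece}, that is, of a common initial segment of two different entries of this list. Call $R$ \emph{full} if every freely reduced word of length five begins some shift. Let $D_\ell(R)$ be the number of distinct subwords of length $\ell$ of $r_1,\dots,r_m$, where a word is identified with its inverse.

\begin{theor}\label{C}
There is an absolute constant $K_0$ such that for every full $m$-tuple $R$ of cyclically reduced words of length $n$ on $k\ge2$ generators, every $\ell\ge2$ and every subgroup $H\le G_R$ of finite index,
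\[
\frac{T(H)}{[G_R:H]}\ge\left(1-\frac{K_0P(R)}{n}\right)\frac{D_\ell(R)}{\ell}-m-k .
\]
\end{theor}

Unlike an incompressibility argument, Theorem~\ref{C} applies to explicitly given relators; see Example~\ref{ex}.

The proof is modelled on a standard fact from grammar compression~\cite{Ch}. Concatenating two words creates at most $\ell-1$ new subwords of length $\ell$, so a word with many subwords needs many concatenations. A triangular presentation differs from a grammar in two ways, and each needs its own argument.

First, its relations cannot in general be ordered so that each defines a new generator. In Section~\ref{sec:sub} we replace the missing induction by a dimension count. We use counting functions in the manner of Brooks~\cite{Br}, with coefficients in a vector space that depends on a parameter, and compare a generic parameter with a degenerate one. (For a different use of linear algebra in word equations, see~\cite{Sa}.) The degenerate case is governed by tracks in the sense of Dunwoody~\cite{Du}, which were applied to hyperbolic groups in~\cite{De95,La}.

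Second, its relations hold in $G_R$ and not in the free group. In Section~\ref{sec:lift} we lift $T$ relations at a total cost of $O(TP(R)/n)$ relators. This adapts the canonical representatives and the averaging idea of Rips and Sela~\cite{RS}, with constants that do not depend on the group.

In Gromov's density model, where $m=\lfloor q^{dn}\rfloor$ and $0<d<1/2$, Theorem~\ref{B} gives $T(G_R)/m=1/d+O(1)$ with an absolute implied constant; see Corollary~\ref{cor:density}. We do not determine the exact limit when $d\le1/3$, and we propose the following.

\begin{conj}
If $0<d<1/2$ and $1/d$ is not an integer, then at density $d$ the ratio $T(G_R)/m$ converges in probability to $\lfloor1/d\rfloor-1$.
\end{conj}

\section{Subword complexity}\label{sec:sub}

\begin{conv}
In this section $\mathcal A$ is any finite alphabet. Words in $\mathcal A^{\pm1}$ need not be freely reduced, and $\equiv$ denotes equality letter for letter. For a finite family $W$ of words, $D_\ell(W)$ is the number of pairs $\{w,w^{-1}\}$ such that $w$ is freely reduced, has length $\ell$, and occurs in a member of $W$. A \emph{labelled tree} is a finite tree whose edges are oriented and labelled by $\mathcal A$. We regard a word as a labelled segment and call its edges \emph{positions}.
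\end{conv}

\begin{defn}
A \emph{tripod system} is a finite family of words $W=(w_i)_{i\in\mathcal I}$ together with a finite list of \emph{equations}. An equation consists of indices $i_1,i_2,i_3$, not necessarily distinct, signs $\epsilon_1,\epsilon_2,\epsilon_3$, and words $v_1,v_2,v_3$ such that
\[
w_{i_1}^{\epsilon_1}\equiv v_1^{-1}v_2,\qquad
w_{i_2}^{\epsilon_2}\equiv v_2^{-1}v_3,\qquad
w_{i_3}^{\epsilon_3}\equiv v_3^{-1}v_1 .
\]
Its \emph{tripod} is the labelled tree with three legs reading $v_1,v_2,v_3$ from the center. The three words embed in the tripod as its sides. Each edge of the tripod is the image of two positions, which we call \emph{matched}.

A \emph{track} is a class of the equivalence relation generated by matching on the set of all positions of $W$. The \emph{nullity} of the system is the dimension of the space of $\xi\in\mathbb C^{\mathcal I}$ satisfying $\epsilon_1\xi_{i_1}+\epsilon_2\xi_{i_2}+\epsilon_3\xi_{i_3}=0$ for every equation.
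\end{defn}

Note that three freely reduced words with trivial product in the free group always give an equation.

Let $S$ be a complex vector space of dimension $s\ge1$. A \emph{parameter} is a point $(\rho_a,\lambda_a)_{a\in\mathcal A}$ of the irreducible variety $(GL(S)\times S^*)^{\mathcal A}$. Given a parameter and a labelled tree $\Theta$, we define a vector space $M(\Theta)$. It is spanned by a copy $S_v=\{[v,\xi]:\xi\in S\}$ of $S$ for each vertex $v$ and by a vector $[f]$ for each edge $f$. For every edge $f$ from $v$ to $v'$ with label $a$ we impose the relations
\begin{equation}\label{eq:push}
[v,\xi]=[v',\rho_a\xi]+\lambda_a(\xi)[f]\qquad(\xi\in S).
\end{equation}
By \eqref{eq:push} a vector can be \emph{pushed} across an edge $f$ in either direction. We call the resulting coefficient of $[f]$ its \emph{deposit} on $f$. Eliminating leaves one at a time shows that, for any choice of a root $o$,
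\begin{equation}\label{eq:coord}
M(\Theta)=S_o\oplus\bigoplus_f\mathbb C[f].
\end{equation}
An embedding $\Theta'\to\Theta$ of labelled trees induces a linear map $M(\Theta')\to M(\Theta)$. In the coordinates \eqref{eq:coord}, its matrix entries are regular functions of the parameter.

Call a parameter \emph{good} if, for every freely reduced word of length $s$, the $s$ deposits made by pushing $\xi$ along this word are linearly independent functions of $\xi\in S$.

\begin{lem}\label{lem:good}
The good parameters form a nonempty Zariski open set.
\end{lem}

\begin{proof}
Goodness is the nonvanishing of finitely many determinants, so one example suffices. Embed the free group $F(\mathcal A)$ in $SL_2(\mathbb Z)$, and choose complex numbers $\zeta_a$, $a\in\mathcal A$, algebraically independent over $\mathbb Q$. Let $S$ be the space of homogeneous polynomials of degree $s-1$ on $\mathbb C^2$. Put $\rho_a\xi=\xi\circ a$ and $\lambda_a(\xi)=\xi(\zeta_a,1)$.

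A freely reduced word of length $s$ traces $s$ distinct edges $(g,ga)$, with $a\in\mathcal A$, in the Cayley tree of $F(\mathcal A)$. The deposit on such an edge is $\pm\xi(g(\zeta_a,1))$. Distinct edges give distinct points $g\zeta_a$ of the projective line. Indeed, $g\zeta_a=g'\zeta_b$ forces $a=b$ by algebraic independence. Then $g^{-1}g'$ fixes a transcendental number, so it is $\pm1$, and $g=g'$ because $F(\mathcal A)$ is torsion-free. A nonzero form of degree $s-1$ cannot vanish at $s$ distinct points of the projective line, so this parameter is good.
\end{proof}

\begin{prop}\label{prop:tripod}
If a tripod system has $t$ equations, $\tau$ tracks and nullity $\nu$, then for every $\ell\ge2$
\[
D_\ell(W)\le(\ell-1)(t+\nu)+\tau .
\]
\end{prop}

\begin{proof}
Put $s=\ell-1$ and let $\Theta_1,\dots,\Theta_t$ be the tripods. Define
\[
\Phi:\bigoplus_{i\in\mathcal I}M(w_i)\longrightarrow M(\Theta_1)\oplus\dots\oplus M(\Theta_t)
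\]
by letting the component of $\Phi(c)$ at an equation be the image of $\epsilon_1c_{i_1}+\epsilon_2c_{i_2}+\epsilon_3c_{i_3}$ under the three side embeddings.

At the parameter $\rho_a=1$, $\lambda_a=0$, the conditions $\Phi(c)=0$ on the two summands of \eqref{eq:coord} are independent of each other. The $S$-components have a solution space of dimension $s\nu$. The coefficients of matched positions must agree up to a prescribed sign, which leaves at most $\tau$ dimensions. So at this parameter
\begin{equation}\label{eq:ker}
\dim\ker\Phi\le s\nu+\tau .
\end{equation}
Condition \eqref{eq:ker} is Zariski open. By Lemma~\ref{lem:good} and irreducibility, we may fix a good parameter that satisfies it.

Let $I$ be a segment whose label is freely reduced and has length $\ell=s+1$. Some nonzero vector at the first interior vertex of $I$ makes zero deposit on all $s-1$ inner edges. Let $p_I\in M(I)$ be its class. It has two properties.
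\begin{enumerate}
\item[(i)] We have $p_I\in S_v$ for every interior vertex $v$ of $I$.
\item[(ii)] When pushed to either end of $I$, it makes a nonzero deposit on the edge at that end.
\end{enumerate}
Property (ii) holds because the parameter is good. We choose $p_I$ once for each isomorphism type of labelled segment, so it does not depend on the direction in which $I$ is read.

Let $V$ be the space of functions $\alpha$ on words that satisfy $\alpha(w^{-1})=-\alpha(w)$ and vanish outside the pairs counted by $D_\ell(W)$. A nonempty reduced word differs from its inverse, so $\dim V=D_\ell(W)$. For $\alpha\in V$ define
\[
c(\alpha)_i=\sum_I\alpha(\text{label of }I)\,p_I\in M(w_i),
\]
where $I$ runs over the segments of $w_i$ of length $\ell$ with reduced label, read from left to right.

The linear map $\alpha\mapsto c(\alpha)$ is injective. To see this, let $\alpha\ne0$, and let $I$ be the leftmost segment with nonzero coefficient in some $w_i$. Root $w_i$ at its right end. By (ii), $p_I$ has a nonzero coordinate on the last edge of $I$. By (i), each later $p_{I'}$ has zero coordinate there. Hence $c(\alpha)_i\ne0$.

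Now consider the component of $\Phi(c(\alpha))$ at one tripod. Since $\alpha$ is antisymmetric, this is the sum of the terms $\alpha(\text{label of }I)\,p_I$ over the segments of $v_1^{-1}v_2$, $v_2^{-1}v_3$ and $v_3^{-1}v_1$. A segment inside one leg occurs once in each direction, and these two terms cancel. Every other segment has the center $o$ as an interior vertex. By (i), the whole sum lies in $S_o$.

Thus $\Phi(c(\alpha))=0$ imposes at most $st$ linear conditions on $\alpha$. Therefore $D_\ell(W)-st\le\dim\ker\Phi\le s\nu+\tau$.
\end{proof}

\section{Subword complexity of generic words}

\begin{lem}\label{lem:random}
Let $R$ be a random $m$-tuple of cyclically reduced words of length $n$.
\begin{enumerate}
\item The probability that $R$ is not full tends to $0$ exponentially fast in $n$, uniformly in $m$.
\item If $1\le p\le n/2$, then $P(R)\ge p$ with probability at most $2(mn)^2q^{-p}$.
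\item If $1\le\ell\le n$ and $u\ge1$ are integers, then
\[
D_\ell(R)\ge m(n-\ell+1)-(u-1)\ell
\]
except with probability at most $\big(12(mn)^2q^{-\ell}/u\big)^u$.
\end{enumerate}
\end{lem}

\begin{proof}
At least $q^n$ of the $(q+1)q^{n-1}$ freely reduced words of length $n$ are cyclically reduced~\cite{KSS}. We may therefore work with random freely reduced words, at the cost of a factor $4/3$ for each relator that an event involves. Reveal the letters of $r_1,r_2,\dots$ from left to right.

(1) Cut $r_1$ into blocks of length six. Whatever the earlier letters are, a block ends with a given reduced word of length five with probability at least $(2k)^{-6}$. The claim follows.

Say that a segment \emph{repeats} an earlier segment if their labels are equal or mutually inverse. In the inverse case the segments have no common edge, since otherwise their common part would be a nonempty reduced word equal to its own inverse. In both cases each letter of the later segment is prescribed by earlier letters, and it takes the prescribed value with conditional probability at most $1/q$.

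(2) There are at most $(mn)^2$ choices of two distinct cyclic segments of length $p$ together with a relative direction. Since $p\le n/2$, after cyclically permuting the relators both are ordinary segments. A given repetition has probability at most $(4/3)^2q^{-p}\le2q^{-p}$.

(3) Exactly $D_\ell(R)$ of the $m(n-\ell+1)$ segments of length $\ell$ repeat no earlier segment. If more than $(u-1)\ell$ segments do repeat earlier ones, a greedy choice gives $u$ of them that are pairwise edge-disjoint. Summing over these segments, their sources and the relative directions bounds the probability by
\[
\binom{mn}{u}(2mn)^u(4/3)^{2u}q^{-\ell u}\le\big(12(mn)^2q^{-\ell}/u\big)^u.\qedhere
\]
\end{proof}

\section{Small cancellation groups}

\begin{conv}\label{conv:sc}
In this section and the next, $F=F(a_1,\dots,a_k)$, $G=G_R$ and $P=P(R)$, and we assume that $R$ is full and $P\le n/200$. Let $Y$ be the universal cover of the presentation complex. Distances are measured in its $1$-skeleton. A \emph{cell} is a $2$-cell of $Y$, which we identify with its boundary cycle. The \emph{area} of a word that is trivial in $G$ is the least number of conjugates of the $r_i^{\pm1}$ whose product equals it in $F$. Constants implied by $O(\cdot)$ are absolute.
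\end{conv}

The presentation satisfies $C'(1/12)$ and has no proper powers or repeated relators. We use the following standard facts; see~\cite{LS}, and~\cite[Lemma~2.15]{GS} for convexity.
\begin{itemize}
\item The group $G$ is torsion-free and $Y$ is contractible.
\item Each cell is an embedded cycle and is \emph{convex}: it contains every geodesic joining two of its vertices. So it meets a geodesic in a single path, possibly empty, of length at most $n/2$.
\item Distinct cells share no path of length greater than $P$.
\item A word $w$ that is trivial in $G$ has area at most $2|w|/n$, by Greendlinger's lemma.
\end{itemize}
Since $G$ has no elements of order two, we can choose geodesics $[x,y]$ equivariantly so that $[y,x]$ is the reverse of $[x,y]$. We fix such a choice.

The next lemma is a weak form of Strebel's description of triangles~\cite{St}.

\begin{lem}\label{lem:triangle}
An edge on one side of a geodesic triangle either lies on another side, or lies on a cell all but at most $9P$ of whose edges are on the sides of the triangle.
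\end{lem}

\begin{proof}
Fill the triangle with a reduced van Kampen diagram. An edge that is on no face is traversed twice by the boundary, so it lies on two sides. It therefore suffices to show that in each disc component $\Delta$ every face has at most nine interior arcs, since each interior arc has length at most $P$.

We may assume that $\Delta$ has more than one face, and we suppress its vertices of degree two. If a face has $e$ exterior and $i$ interior arcs, give it weight $6-2e-i$. By Euler's formula the weights add up to at least $6$.

Each side is embedded in the diagram, so it meets $\Delta$ in a connected path. Hence $\partial\Delta$ is divided into geodesics by at most three corners. A face with $e\ge2$ has $i\ge2$, so its weight is at most $0$. A face with $e=0$, or with a single exterior arc that has no corner in its interior, has $i\ge n/(2P)$ and so has negative weight. Thus at most three weights are positive, and each is at most $3$. It follows that every weight is at least $-3$, which gives $i\le9$.
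\end{proof}

Given vertices $x,y,z$, call the distance from $x$ the \emph{height}, and put
\[
t_x=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).
\]
An edge or a cell is \emph{low} if all of its vertices have height less than $t_x-n/2$. When $y=z$ we declare all edges and cells to be low.

\begin{lem}\label{lem:two}
Let $\gamma$ and $\gamma'$ be any geodesics from $x$ to $y$ and to $z$, respectively.
\begin{enumerate}
\item A low edge of $\gamma$ that is not on $\gamma'$ lies on a cell sharing at least $n/2-9P$ edges with each of $\gamma$ and $\gamma'$.
\item For a low cell $C$, at least one of the following holds:
\begin{enumerate}
\item both $C\cap\gamma$ and $C\cap\gamma'$ have length at least $n/2-9P$;
\item every edge of either of these paths, apart from its first $P$ and last $P$ edges, lies on the other.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
All vertices of $[y,z]$ have height at least $t_x$. So a cell containing a low edge has no edge on $[y,z]$, and (1) follows from Lemma~\ref{lem:triangle}.

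Suppose that (a) fails, and let $f$ be an edge of $C\cap\gamma$ that is not on $\gamma'$. By (1), $f$ lies on a cell $C'\ne C$ with $|C'\cap\gamma|>P$. The overlap of $C\cap\gamma$ and $C'\cap\gamma$ has length at most $P$, so it contains an end of $C\cap\gamma$. Together with the symmetric argument, this gives (b).
\end{proof}

We now use fullness. Fix a vertex $o$ and let the height be the distance from $o$. An edge \emph{ascends} from $x$ if it joins $x$ to a higher vertex.

\begin{lem}\label{lem:valley}
\begin{enumerate}
\item Every vertex has an ascending edge.
\item Let the vertices $x,x'$ be equal, or adjacent and of equal height. Let $f\ne f'$ be edges ascending from $x$ and $x'$, respectively. Then there is a cell that contains $f$, $f'$ and the edge $xx'$ (if $x\ne x'$), and whose vertices other than $x,x'$ are all higher than $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_x$ be the unique cell containing the last $P+1$ edges of $[o,x]$, and put $C_x=\emptyset$ if there is none.

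(1) Let $xy$ be an edge that does not ascend from $x$ and is not on $[o,x]$. It is not on $[o,y]$ either. By Lemma~\ref{lem:triangle} it lies on a cell sharing at least $n/2-9P-1>P$ edges with $[o,x]$. By convexity this cell is $C_x$. So at most two of the $2k\ge4$ edges at $x$ fail to ascend.

(2) Continue $f$ beyond its upper end by an edge $g\ne f$ not in $C_x$. Likewise continue $f'$ by an edge $g'\ne f'$ not in $C_{x'}$. These edges form a reduced path of length four or five, which lies on a cell $C$ because $R$ is full.

Suppose $C$ has a vertex $y\ne x,x'$ that is no higher than $x$, and take $y$ as low as possible. Then $[o,y]$ has no edge in $C$. By convexity neither has $[o,x]$, since no edge of $C$ descends from $x$. By symmetry we may assume that the arc $\eta$ of $C$ from $x$ to $y$ beginning with $f$ has length at most $n/2$. This arc is geodesic and contains $g$.

The edge $g$ has an end higher than both $x$ and $y$, so it is not on $[o,x]\cup[o,y]$. By Lemma~\ref{lem:triangle}, it lies on a cell $C'$ with all but at most $9P$ edges on $[o,x]\cup\eta\cup[o,y]$. We have $C'\ne C$, since $C$ has at most $n/2$ edges there. So $C'$ shares at most $P$ edges with $\eta$, and at least $n/2-10P>P$ edges with $[o,x]$. It also contains the endpoint of the geodesic $[o,x]f$. By convexity $C'=C_x$, which contradicts the choice of $g$.
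\end{proof}

\begin{prop}\label{prop:cut}
Let $f_0$ be an edge of $Y$, and let $\beta$ be a finitely supported $1$-cochain on $Y$ with values in $\mathbb F_2$. If $\delta\beta$ vanishes on all cells not containing $f_0$, then $\delta\beta$ takes the same value on all cells containing $f_0$.
\end{prop}

\begin{proof}
Let $o$ be an end of $f_0$, and let the height of an edge be that of its midpoint. Adding coboundaries of vertices to $\beta$ does not change $\delta\beta$. Suppose the greatest height $\mu$ of an edge in the support of $\beta$ exceeds $1/2$. The cells supplied below by Lemma~\ref{lem:valley} avoid $o$, so $\delta\beta$ vanishes on them.

An edge of integer height $\mu$ has both ends at that height. By Lemma~\ref{lem:valley} it lies on a cell whose other edges are all higher, so $\beta$ vanishes on it. Hence $\mu$ is not an integer. Let $x$ be a vertex of height $\mu-1/2$. Any two edges ascending from $x$ lie on a cell whose other edges are all higher, so $\beta$ is constant on the edges ascending from $x$. Adding the coboundaries of the finitely many $x$ for which this constant is $1$ decreases $\mu$.

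We may therefore assume that $\beta$ is supported on the edges at $o$. Any two of these other than $f_0$ lie on a common cell, and this cell does not contain $f_0$. So $\beta$ is constant on the edges at $o$ other than $f_0$. After adding the coboundary of $o$ if necessary, $\beta$ is supported on $f_0$, and the result follows.
\end{proof}

\section{Lifting triangular relations}\label{sec:lift}

Rips and Sela~\cite{RS} constructed globally stable canonical representatives for $C'(1/8)$ groups. We need a version with an absolute constant, and we give a direct proof.

\begin{lem}\label{lem:canon}
There are paths $\sigma(x,y)$ from $x$ to $y$, defined equivariantly for all vertices of $Y$, such that $\sigma(y,x)$ is the reverse of $\sigma(x,y)$ and every loop $\sigma(x,y)\sigma(y,z)\sigma(z,x)$ has area $O(1)$.
\end{lem}

\begin{proof}
Call a cell \emph{large} for $(x,y)$ if it shares at least $n/4$ edges with some geodesic from $x$ to $y$. By Lemma~\ref{lem:two} it then shares at least $n/4-2P$ edges with every such geodesic. The \emph{anchors} of $(x,y)$ are the large cells and the edges of $[x,y]$ that lie in no large cell. Each anchor meets $[x,y]$ in a subpath. Its \emph{level} is the distance from $x$ to the midpoint of this subpath.

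These subpaths cover $[x,y]$, and none contains another. So if the anchors are ordered by level, consecutive anchors intersect. The levels of two anchors differ by at least $n/10$ unless both are edges.

Choose a base vertex on every cell and every edge, equivariantly. Let $\sigma(x,y)$ join $x$, the base vertices of the successive anchors, and $y$, using the chosen geodesics. This is equivariant and compatible with reversal. A step that involves a cell has length at most $n$, and any other step has length at most $2$. Therefore:
\begin{itemize}
\item[$(*)$] a stretch of $\sigma(x,y)$ whose intermediate anchors have levels in $O(1)$ intervals of length $O(n)$ has length $O(n)$.
\end{itemize}
We now compare the anchors of $(x,y)$ and $(x,z)$, measuring heights from $x$.

\smallskip
\noindent{\bf Step 1.} Call a low cell \emph{exceptional} if it is large for just one of the two pairs. Let $C$ be exceptional, say with $|C\cap\gamma|\ge n/4$ for a geodesic $\gamma$ from $x$ to $y$. Let $v_C$ be a middle vertex of $C\cap\gamma$. Alternative (a) of Lemma~\ref{lem:two} fails for $C$, whichever geodesics to $y$ and $z$ are used. By (b), every geodesic from $x$ to $z$ contains $C\cap\gamma$ except for $P$ edges at each end. By (b) again, every geodesic from $x$ to $y$ contains $C\cap\gamma$ except for $2P$ edges at each end. So all geodesics from $x$ to $y$ or $z$ pass through $v_C$.

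Let $v$ be a highest vertex among the $v_C$, and let $t_0$ be its height. If there are no exceptional cells, put $t_0=0$. A cell with no vertex above height $t_0$ is large for $(x,y)$ if and only if it is large for $(x,v)$, and the same holds with $z$ in place of $y$. Such a cell is not exceptional. So every exceptional cell has a vertex above height $t_0$ and a vertex of height at most $t_0$. All its heights are therefore within $n/2$ of $t_0$.

Consequently, an anchor of either pair whose level is at most $t_x-2n$ and lies outside $[t_0-n,t_0+n]$ is an anchor of both pairs. For cells this is immediate. For edges we also use Lemma~\ref{lem:two}(1), which shows that a low edge anchor lies on both $[x,y]$ and $[x,z]$.

\smallskip
\noindent{\bf Step 2.} The two levels of a low common anchor differ by at most $9P$. For an edge they are equal. For a cell in case (b) of Lemma~\ref{lem:two} they differ by at most $P$. In case (a), each of the two paths covers a range of heights of length at least $n/2-9P$, while the heights on the whole cell lie in an interval of length $n/2$. Since $18P<n/10$, the low common anchors occur in the same order for both pairs.

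\smallskip
\noindent{\bf Step 3.} By Steps 1 and 2, the anchors of $(x,y)$ with levels in $[0,t_0-3n]$ are also consecutive anchors of $(x,z)$, in the same order. The same is true of those with levels in $[t_0+3n,t_x-3n]$. Consider the initial subpaths of $\sigma(x,y)$ and $\sigma(x,z)$ that end at the last anchor of these two runs; they are trivial if both runs are empty. By $(*)$, they differ in at most two pairs of subpaths of length $O(n)$ with common endpoints. So they can be cancelled against each other at the cost of area $O(1)$.

Do this at all three corners. Since $t_x+t_y=d(x,y)$, the two parts removed from $\sigma(x,y)$ do not overlap, and by $(*)$ the part left between them has length $O(n)$. The remaining loop thus has length $O(n)$ and area $O(1)$.
\end{proof}

\begin{prop}\label{prop:lift}
There is an absolute constant $K_1$ with the following property. Suppose finitely many elements $b_i\in G$ satisfy $T$ relations of length three. Then there are lifts $u_i\in F$ of the $b_i$ such that the $T$ words obtained by substituting $u_i$ for $b_i$ in these relations have total area at most $K_1PT/n$.
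\end{prop}

\begin{proof}
Let $w_i$ be the freely reduced form of the label of $\sigma(1,b_i)$. By Lemma~\ref{lem:canon}, each relation gives a reduced van Kampen diagram $\Delta$ with $O(1)$ faces, whose boundary consists of three sides labelled by words $w_i^{\pm1}$. Call a vertex of $\Delta$ \emph{special} if it is one of the three corners or has degree other than two. The $1$-skeleton of $\Delta$ has rank $O(1)$, and only corners can have degree one. So the degrees of the special vertices add up to $O(1)$.

In each cyclic word $r_j$ choose one position uniformly at random. Call the subword of length $2P+1$ centered there, and its inverse, \emph{cut words}. A cut word is not a piece, so it determines the shift $av$ of $R$ that begins with its middle letter $a$. Obtain $u_i$ from $w_i$ by simultaneously replacing the middle letter $a$ of every occurrence of a cut word by the corresponding $v^{-1}$. This operation commutes with inversion, and $u_i$ represents $b_i$.

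Call a segment of length $2P+1$, running along a side of $\Delta$ or along the boundary of a face, \emph{marked} if its label is a cut word. Each face has exactly one marked segment. Call a segment \emph{plain} if none of its interior vertices is special.

The opposite bank of a plain marked segment is again a plain marked segment. So these segments come in pairs, and different pairs have different middle edges. Since $\Delta$ is reduced and $2P+1>P$, the members of a pair are not both on faces. Modify $\Delta$ as follows.
\begin{itemize}
\item For a pair with both members on sides, replace the middle edge $a$ by a path labelled $v^{-1}$.
\item For a pair with one member on a face, collapse that face from the middle edge.
\item For a marked segment on a side that is not plain, attach a new face along its middle edge from outside.
\end{itemize}
The result is a van Kampen diagram for the same relation in the words $u_i$. Its number of faces is at most the number of marked segments that are not plain.

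Only $O(P)$ segments of $\Delta$ are not plain, and each is marked with probability at most $1/n$. So the expected area of each relation is $O(P/n)$. Some choice of positions gives a total area no greater than the expected total.
\end{proof}

\section{Delzant's $T$-invariant for random groups}

A finitely presentable group $H$ without elements of order two has a presentation realizing $T(H)$ in which all relators have length at least three~\cite[Section~5]{KS}. Cutting the relators into triangles gives a presentation with exactly $T(H)$ relators, all of length three.

\begin{proof}[Proof of Theorem~\ref{C}]
Put $K_0=\max\{200,4K_1\}$. If $P(R)>n/200$ the asserted bound is negative, so we may adopt Convention~\ref{conv:sc}. Put $j=[G:H]$ and $T=T(H)$. Take a presentation of $H$ with generators $b_i$ and $T$ relators of length three.

By Proposition~\ref{prop:lift} there are freely reduced lifts $u_i\in F$ of the $b_i$ such that each relator gives an identity in $F$ of the form
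\begin{equation}\label{eq:lift}
u_{i_1}^{\pm1}u_{i_2}^{\pm1}u_{i_3}^{\pm1}=\prod_{h=1}^{N}g_h\,y_h^{\pm1}g_h^{-1},\qquad g_h\in F,\quad y_h\in R,
\end{equation}
and the sum $B$ of the numbers $N$ over all relators is at most $K_1PT/n$.

\smallskip
\noindent{\bf Step 1. The tripod system.}
Let $\Gamma$ be the $1$-skeleton of $H\backslash Y$, and let $\mathcal A$ be its set of $jk$ edges. We regard paths in $\Gamma$ as words in $\mathcal A^{\pm1}$. Let $R_H$ be the family of the $jm$ closed paths obtained by reading each $r_i$ from each vertex of $\Gamma$. Then $D_\ell(R_H)=jD_\ell(R)$.

Read \eqref{eq:lift} from the base vertex of $\Gamma$. Each $u_i$ becomes a loop at that vertex, each $g_h$ becomes a reduced path starting there, and each $y_h$ becomes a member of $R_H$. The identity says that a product of $3N+3$ reduced paths is trivial. Introduce the reduced forms of its $3N$ partial products with $2,3,\dots,3N+1$ factors. This splits the identity into $3N+1$ equations.

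Let $W$ consist of the $u_i$, all $B$ paths $g_h$, the members of $R_H$, and the partial products. We obtain a tripod system with $t=T+3B$ equations.

A solution of the associated linear equations is determined by its values on the $u_i$, the $g_h$ and $R_H$. If it vanishes on the $g_h$ and on $R_H$, then its values on the $u_i$ define a homomorphism $H\to\mathbb C$. Since $H$ is generated by at most $jk$ elements, the nullity satisfies
\[
\nu\le B+jm+jk .
\]

\smallskip
\noindent{\bf Step 2. At most $jk$ tracks meet $R_H$.}
Let $\Sigma$ be a track. All its positions carry the same letter $a\in\mathcal A$. We show that $\Sigma$ contains either all or none of the occurrences of $a^{\pm1}$ in $R_H$.

Fix an edge $f_0$ of $Y$ over $a$. For a lift $\tilde w$ to $Y$ of a member $w$ of $W$, let $c(\tilde w)\in\mathbb F_2$ count the positions of $w$ that belong to $\Sigma$ and at which $\tilde w$ traverses $f_0$. Only finitely many lifts have $c(\tilde w)\ne0$. The values of $c$ on the three sides of a lifted tripod add up to zero, because matched positions lie in the same track and traverse the same edge of $Y$.

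The cells of $Y$ are the lifts of the members of $R_H$. So $c$ restricts to a $2$-cochain $\omega$ on $Y$, supported on the cells containing $f_0$. These cells correspond bijectively to the occurrences of $a^{\pm1}$ in $R_H$, and $\omega$ equals $1$ exactly at the occurrences in $\Sigma$. By Proposition~\ref{prop:cut}, it suffices to write $\omega=\delta\beta$ with $\beta$ finitely supported.

Let $X$ be the universal cover of the complex of our triangular presentation of $H$. All chains below have coefficients in $\mathbb F_2$. Define an $H$-equivariant chain map $\phi:C_*(X)\to C_*(Y)$ as follows. On vertices it is the inclusion $H\subseteq G$. It sends an edge labelled $b_i$ to the corresponding lift of $u_i$. It sends a triangle to the sum of the $N$ cells in the corresponding lift of \eqref{eq:lift}.

The values of $c$ on the lifts of the $u_i$ form a finitely supported $1$-cochain $c_X$ on $X$. Add up the tripod relations in one lift of \eqref{eq:lift}. Each lifted partial product and each lifted $g_h$ occurs twice, so
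\[
c_X\,\partial=\omega\,\phi\qquad\text{on }C_2(X).
\]
Since $X$ is simply connected, there is an $H$-equivariant chain map $\psi:C_*(Y)\to C_*(X)$ that preserves the augmentation. Since $Y$ is contractible, $\phi\psi$ is equivariantly chain homotopic to the identity. As $C_3(Y)=0$, this gives $\mathrm{id}=\phi\psi+\kappa\partial$ on $C_2(Y)$ for some equivariant $\kappa:C_1(Y)\to C_2(Y)$. Hence
\[
\omega=(c_X\psi+\omega\kappa)\,\partial .
\]
The maps $\psi$ and $\kappa$ are given by finite matrices over $\mathbb F_2[H]$. So $\beta=c_X\psi+\omega\kappa$ is finitely supported, as required.

\smallskip
\noindent{\bf Step 3. Counting.}
Delete from the words of $W$ every position whose track does not meet $R_H$. Matched positions are deleted together, so we again have a tripod system. It has the same $t$ and $\nu$, it still contains $R_H$, and it has at most $jk$ tracks. Its words may no longer be reduced, which Proposition~\ref{prop:tripod} allows. That proposition gives
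\[
jD_\ell(R)\le(\ell-1)(T+4B+jm+jk)+jk\le\ell\Big(\big(1+\tfrac{K_0P}{n}\big)T+jm+jk\Big).
\]
The theorem follows, since $1-x\le(1+x)^{-1}\le1$ for $x\ge0$.
\end{proof}

The matching upper bound holds for every tuple $R$.

\begin{lem}\label{lem:upper}
For every integer $b\ge1$ and every subgroup $H\le G_R$ of finite index,
\[
\frac{T(H)}{[G_R:H]}\le\frac{T_1(H)}{[G_R:H]}\le T_1(G_R)\le m\lceil n/b\rceil+6q^b .
\]
If $b<n$, then also $T(G_R)\le m(\lceil n/b\rceil-2)+2q^b$.
\end{lem}

\begin{proof}
Add a generator for each freely reduced word of length between $2$ and $b$. Define it by a relator of length three, as the product of its longest proper prefix and its last letter. This takes at most $2q^b$ relators. Each $r_i$ can now be rewritten as a word of length $\lceil n/b\rceil$, which proves the bounds for $G_R$. For $H$, pass to the corresponding cover of a presentation complex realizing $T_1(G_R)$ and collapse a maximal tree.
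\end{proof}

Put $L=\log_q(mn)$ and $b=\lfloor L-2\log_qL\rfloor$. Then $q^b\le mn/L^2$. So once $n$ is large in terms of $k$,
\begin{equation}\label{eq:upper}
T_1(G_R)\le\frac{mn}{L}+m+O\Big(\frac{mn\log_qL}{L^2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Here $L=\log_qn+\log_qm$ with $m$ fixed, so the upper bounds follow from Lemma~\ref{lem:upper} and \eqref{eq:upper}. For the lower bound fix $0<\eta<\min\{1/2,1/K_0\}$. Apply Lemma~\ref{lem:random} with
\[
p=\lfloor\eta n\rfloor,\qquad\ell=\lceil(1+\eta)L\rceil,\qquad u=\lceil\eta mn/\ell\rceil .
\]
For large $n$, the exceptional probability in part (3) is at most
\[
\big(12\ell\eta^{-1}q^{-\eta L}\big)^u\le q^{-\eta Lu/2}\le q^{-\eta^2mn/6}.
\]
So outside an event of exponentially small probability, $R$ is full, $P(R)\le\eta n$, and $D_\ell(R)\ge(1-\eta)mn-m\ell$. Theorem~\ref{C} then gives, for all $H$ of finite index,
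\[
\frac{T(H)}{[G_R:H]}\ge(1-K_0\eta)(1-\eta)\frac{mn}{\ell}-2m-k .
\]
It remains to choose $\eta$ small in terms of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The upper bound again follows from Lemma~\ref{lem:upper} and \eqref{eq:upper}. If $L\ge n/7$ then $mn/L\le7m$, and the lower bound is trivial for $K\ge7$. Otherwise apply Lemma~\ref{lem:random} with
\[
p=\lceil3L\rceil,\qquad\ell=\lceil L+3\log_qL\rceil,\qquad u=\lceil mn/L^2\rceil .
\]
The exceptional probabilities in parts (2) and (3) are at most $2/(mn)$ and $(12/L)^u$. So with probability tending to $1$, the tuple $R$ is full, $P(R)\le3L$, and
\[
\frac{mn}{\ell}-m-\frac{mn}{L^2}\le\frac{D_\ell(R)}{\ell}\le\frac{mn}{L}.
\]
By Theorem~\ref{C},
\[
\frac{T(H)}{[G_R:H]}\ge\frac{mn}{\ell}-\frac{mn}{L^2}-(3K_0+2)m-k .
\]
For large $n$ we have $1/\ell\ge1/L-4(\log_qL)/L^2$ and $k\le q^L/L^2=mn/L^2$. This proves the theorem.
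\end{proof}

\begin{cor}\label{cor:density}
Let $0<d<1/2$, $\epsilon>0$ and $m=\lfloor q^{dn}\rfloor$. With probability tending to $1$,
\[
\max\{1,\,1/d-K\}-\epsilon\le\frac{T(G_R)}{m}\le\lfloor1/d\rfloor-1+\epsilon .
\]
In particular, $T(G_R)/m\to1$ in probability when $1/3<d<1/2$.
\end{cor}

\begin{proof}
Since $n/L\to1/d$, the lower bound $1/d-K-\epsilon$ follows from Theorem~\ref{B}. At density $d<1/2$, with probability tending to $1$ the presentation complex is aspherical and $G_R$ is torsion-free; see~\cite{Ol}. The second Betti number of $G_R$ is then at least $m-k$. So every presentation has at least $m-k$ relators, and $T(G_R)\ge m-k$.

For the upper bound apply Lemma~\ref{lem:upper} with $b=\lceil n/(\lfloor1/d\rfloor+1)\rceil$, for which $q^b=o(m)$.
\end{proof}

\begin{exmp}\label{ex}
Fix a freely reduced word $v$ that begins and ends with $a_1$ and contains all freely reduced words of length five. Let $w_s$ be a de Bruijn word: a positive word of length $k^s+s-1$ that contains each positive word of length $s$ exactly once. Then
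\[
T\big(\langle a_1,\dots,a_k\,|\,vw_s\rangle\big)\sim k^s/s\qquad(s\to\infty).
\]
To see this, let $s$ be large and consider two readings of a word of length $3s+2|v|$ in the cyclic words $(vw_s)^{\pm1}$. Some subword of length $s$ lies inside $w_s^{\pm1}$ in both readings, so the readings coincide. Thus pieces have length less than $3s+2|v|$. Since $D_s\ge k^s$, Theorem~\ref{C} with $\ell=s$ gives the lower bound. The upper bound follows as in Lemma~\ref{lem:upper}, by cutting $w_s$ into positive blocks of length at most $s-2\log_ks$.
\end{exmp}

\end{document}
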